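\documentclass[aps,prd,amsmath,nofootinbib,onecolumn]{revtex4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\gH}{\gamma_{\rm H}}
\newcommand{\gF}{\gamma_{\rm F}}

\begin{document}

\title{Existence of Hayward Boson Stars and the Threshold for Their Frozen Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static, spherically symmetric boson stars coupled to the nonlinear electrodynamics that sources the Hayward spacetime, with parameter $\beta$ and magnetic charge $Q$.
We prove that, for every scalar mass and every number of nodes, they exist if and only if $\sqrt\beta/Q>2^{13/6}/3\simeq1.49662$, as numerical work had indicated.
Our main result is a second threshold, $\sqrt\beta/Q=2^{17/6}/3\simeq2.37573$.
Above it, the frequency $\omega$ is bounded away from zero and stars exist for every central value of the field.
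Below it, if the scalar mass is large enough, the branch that leaves the Hayward spacetime reaches the frozen limit $\omega\to0$.
Close to the first threshold it does so for every scalar mass.
Every frozen limit has an extremal black hole exterior, whose radius and mass we obtain in closed form. They depend neither on the scalar mass nor on the number of nodes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A massive complex scalar field with harmonic time dependence can be held together by its own gravity, forming a boson star \cite{Kaup,Ruffini,Liebling}. Most of what is known about these objects comes from numerical integration. For a free field without other matter, Bizo\'n and Wasserman proved by shooting that there are solutions with any number of nodes \cite{BW}.

New behavior appears when the field is added to the source of a regular black hole. The Hayward metric \cite{Hayward} is produced by a magnetic monopole in the nonlinear electrodynamics (NLED) of Fan and Wang \cite{FanWang}. Following work on the Bardeen model \cite{Wang}, Yue and Wang constructed Hayward boson stars (HyBS) numerically \cite{YueWang}. For large enough charge they found that the frequency can approach zero. In these \emph{frozen stars} the field is confined inside a critical horizon, where $g_{tt}$ almost vanishes. They also observed that frozen ground and excited states have the same radius and mass. The optical properties were studied in Ref.~\cite{Zhao}, and frozen states have been found in other models \cite{Brihaye,Huang}. In particular, Huang and Wang found numerically, for an electrically charged NLED, that the exterior coincides with that of a singular extremal black hole \cite{Huang}.

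Chicaiza-Medina and Degollado \cite{CMD} concluded that HyBS exist precisely when the electrovacuum spacetime has no horizon, that is, for $\sqrt\beta/Q>1.49661\ldots$ Their evidence that this condition suffices consists of numerical ground states for several charges. To our knowledge there has been no proof that HyBS exist, or that their frequency can tend to zero. The charge needed for freezing has been known only numerically.

In this paper we address these questions analytically. We prove the existence criterion for all node numbers and follow each branch of solutions globally. We then show that freezing is governed by the number $\max_r 8\pi r^2\rho_{\rm EM}$. Freezing is impossible when this number is less than one. When it exceeds one, freezing occurs for all large scalar masses. We also determine the exterior of every frozen limit.

The proof of Ref.~\cite{BW} relies on monotonicity properties that the repulsive Hayward core destroys. We use Leray--Schauder continuation \cite{LS,Rabinowitz} instead, together with bounds that remain valid arbitrarily close to a horizon. Section \ref{sec:setup} gives the equations and boundary conditions. Section \ref{sec:results} reviews the electrovacuum solution and then states and proves the results. Section \ref{sec:conclusions} compares them with the published numerical values and treats scalar hair on black holes.

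\section{Set up}
\label{sec:setup}

We work with $G=c=1$ and the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\frac14\mathcal L(F)-\nabla_\alpha\Psi^*\nabla^\alpha\Psi-\mu^2|\Psi|^2\right],
\qquad
\mathcal L(F)=\frac{3}{\pi\beta}\frac{(\beta F)^{3/2}}{[1+(\beta F)^{3/4}]^2},
\end{equation}
where $F=F_{\alpha\beta}F^{\alpha\beta}$ and $\mu,\beta>0$. The normalization is chosen to give the field equations of Ref.~\cite{CMD}.

\subsection{Spherically symmetric spacetime}

The metric and scalar field are
\begin{equation}
g=-N\sigma^2dt^2+\frac{dr^2}{N}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \Psi=\psi(r)e^{-i\omega t}.
\end{equation}
The gauge potential $Q\cos\theta\,d\varphi$, with $Q>0$, solves the electromagnetic equations for any $N$ and $\sigma$. It enters the remaining equations only through
\begin{equation}
h(r)=8\pi r^2\rho_{\rm EM}=\frac{6m_0\ell^3r^2}{(r^3+\ell^3)^2},\qquad \ell^2=Q\sqrt{2\beta},\qquad m_0=\frac{\ell^3}{\beta}.
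\end{equation}
Put
\begin{equation}
\phi=\sqrt{8\pi}\,\psi,\qquad W=\frac{\omega^2}{N\sigma^2},\qquad E=N\phi'^2+W\phi^2,\qquad J=r^2N\sigma\phi'.
\end{equation}
Here $W$ is the square of the locally measured frequency, and $E+\mu^2\phi^2$ is $8\pi$ times the scalar energy density. The field equations are
\begin{eqnarray}
(rN)'&=&1-h-r^2(E+\mu^2\phi^2),\label{eq:N}\\
\sigma'/\sigma&=&rE/N,\label{eq:sigma}\\
J'&=&r^2\sigma(\mu^2-W)\phi.\label{eq:kg}
\end{eqnarray}
The first two imply
\begin{equation}
(rN\sigma)'=\sigma G,\qquad G:=1-h-\mu^2r^2\phi^2.\label{eq:G}
\end{equation}

We also use the proper radial distance $s$, with $ds=dr/\sqrt N$, and denote $d/ds$ by a dot. Define
\begin{equation}
y=\dot r=\sqrt N,\qquad A=\sigma\sqrt N,\qquad b=\dot A/A,\qquad p=E-\mu^2\phi^2 .
\end{equation}
Then $\dot W=-2bW$, and Eqs.~\eqref{eq:N}--\eqref{eq:kg} give
\begin{eqnarray}
\ddot\phi+(2y/r+b)\dot\phi&=&(\mu^2-W)\phi,\label{eq:P1}\\
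\dot y&=&by-rE,\label{eq:P2}\\
y^2+2ryb&=&1-h+r^2p,\label{eq:P3}\\
\dot p&=&-2bE-4y\dot\phi^2/r.\label{eq:P4}
\end{eqnarray}
Differentiating Eq.~\eqref{eq:P3}, and setting $B=b+y/r$, we obtain
\begin{eqnarray}
\dot b&=&-b^2-2yb/r+(2W-\mu^2)\phi^2-h'/(2r),\label{eq:P5}\\
\dot B&=&-b^2+by/r-2\dot\phi^2-\kappa/r^2,\qquad \kappa=1-h+rh'/2.\label{eq:P6}
\end{eqnarray}
These equations remain regular when $N$ vanishes.

\subsection{Boundary conditions}

A \emph{star} is a solution with $N,\sigma,\phi\in C^1[0,\infty)$, $N,\sigma>0$, $0<\omega<\mu$, finite ADM mass $M$, and
\begin{equation}
N(0)=1,\qquad \phi(0)=a>0,\qquad\phi'(0)=0,\qquad \sigma(\infty)=1 .
\end{equation}
The central value of the field is $\psi_0=a/\sqrt{8\pi}$. We write $\mathcal S_n$ for the set of stars whose field has exactly $n$ zeros.

Two properties of Eq.~\eqref{eq:kg} will be used repeatedly. They require only that $N$ and $\sigma$ be continuous and positive, with $N\le1$. First, the regular solution satisfies the Volterra equation
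\begin{equation}
\phi(r)=a+\int_0^r\frac{J\,d\varrho}{\varrho^2N\sigma},\qquad J(r)=\int_0^r\varrho^2\sigma(\mu^2-W)\phi\,d\varrho.\label{eq:volterra}
\end{equation}
Second, suppose that $\phi$ has finite energy and that $W\le\mu^2-c$ on $[R,\infty)$, with $c>0$. There we have
\begin{equation}
I(r):=\int_r^\infty\varrho^2\sigma\left[N\phi'^2+(\mu^2-W)\phi^2\right]d\varrho=-J\phi\le-\frac{I'}{2\sqrt c},
\qquad\text{so}\qquad I(r)\le I(R)e^{-2\sqrt c\,(r-R)}.\label{eq:decay}
\end{equation}
In particular $|\phi|$ decreases on $[R,\infty)$. For a star, $\phi$ and $\phi'$ decay exponentially.

\section{Results}
\label{sec:results}

\subsection{Hayward spacetime}

For $\phi=0$ the regular solution is $\sigma=1$ and
\begin{equation}
N=f(r)=1-\frac{2m_0r^2}{r^3+\ell^3},\qquad (rf)'=1-h .
\end{equation}
Let $\gamma=\sqrt\beta/Q=\sqrt2\,\ell/m_0$. The function $f$ decreases to its minimum at $r_m=2^{1/3}\ell$ and then increases. The function $h$ increases to its maximum at $r_*=2^{-1/3}\ell$ and then decreases. The extreme values are
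\begin{equation}
f(r_m)=1-\frac{\gH}{\gamma},\qquad h(r_*)=\frac{\gF}{\gamma},\qquad\text{where}\qquad \gH=\frac{2^{13/6}}{3},\qquad\gF=\frac{2^{17/6}}{3}.
\end{equation}
Thus the Hayward spacetime is horizonless exactly when $\gamma>\gH$.

For $\gH<\gamma\le\gF$, let $r_c$ be the largest root of $h=1$. This equation reduces to a cubic, and
\begin{equation}
r_c=2^{2/3}\ell\left(\frac{\gF}{\gamma}\right)^{1/4}\cos\left\{\frac13\arccos\left[-\left(\frac{\gamma}{\gF}\right)^{3/4}\right]\right\}.\label{eq:rc}
\end{equation}
Adding a point mass to $f$ gives the electrovacuum metric function
\begin{equation}
N_c(r)=f(r)-\frac{r_cf(r_c)}{r}=\frac1r\int_{r_c}^r(1-h)\,d\varrho .\label{eq:Nc}
\end{equation}
It is positive for $r>r_c$ and has a degenerate horizon at $r_c$. Using $h(r_c)=1$, its mass is
\begin{equation}
M_c=m_0+\frac12r_cf(r_c)=\frac23r_c+\frac{\ell^3}{6r_c^2}.\label{eq:Mc}
\end{equation}

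We also need the normal modes of a test field. Let $N$ and $\sigma$ be continuous, positive, and tend to one at infinity. Equation \eqref{eq:kg} is then the eigenvalue problem for $\omega^2$ associated with the quotient
\begin{equation}
\int_0^\infty r^2\sigma(N\phi'^2+\mu^2\phi^2)\,dr\Big/\int_0^\infty\frac{r^2\phi^2}{N\sigma}\,dr\label{eq:rayleigh}
\end{equation}
on radial functions in $H^1(\mathbb R^3)$. The essential spectrum starts at $\mu^2$. By Sturm--Liouville theory \cite{Weidmann}, the eigenvalues below $\mu^2$ are simple, and the $n$th eigenfunction, $n=0,1,\dots$, has exactly $n$ zeros.

Take $(N,\sigma)=(f,1)$ with $\gamma>\gH$, and dilate a fixed trial function so that it is supported in $[L,2L]$. Its gradient raises the quotient by $O(L^{-2})$, while $f\simeq1-2m_0/r$ lowers it by a term of order $L^{-1}$. Using disjoint supports, we get infinitely many frequencies $0<\Omega_0<\Omega_1<\dots<\mu$.

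If $N\le f$ and $\sigma\le1$, the quotient \eqref{eq:rayleigh} is at most its Hayward value. By the min--max principle, the $n$th frequency then exists and satisfies
\begin{equation}
0<\omega\le\Omega_n<\mu.\label{eq:upper}
\end{equation}
The inequality $\omega\le\Omega_n$ is strict if $N<f$ for all $r>0$.

\subsection{Boson stars}

Our results are the following three theorems.

\begin{theorem}\label{th:exist}
There are no stars if $\gamma\le\gH$. If $\gamma>\gH$, then for every $\mu>0$ and $n\ge0$ there is a connected branch $\mathcal C_n$ of stars in $\mathcal S_n$ that leaves the Hayward spacetime at $\omega=\Omega_n$. On $\mathcal C_n$, either $\psi_0$ takes every positive value or $\omega$ takes every value in $(0,\Omega_n)$. On all of $\mathcal S_n$ the mass is bounded and $\omega<\Omega_n$.
\end{theorem}

\begin{theorem}\label{th:limit}
Fix $\gamma>\gH$, $\mu>0$ and $n\geq0$.

(i) If $\gamma>\gF$, then $\omega$ and $N$ have positive lower bounds on $\mathcal S_n$, and $\mathcal C_n$ contains a star for every $\psi_0>0$.

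(ii) Suppose that $\omega\to0$ along a sequence in $\mathcal S_n$. Then $\gamma\le\gF$ and $M\to M_c$. The function $-g_{tt}$ converges uniformly to $0$ on $[0,r_c]$ and to $N_c$ on $[r_c,\infty)$. For each $\delta>0$, $(N,\sigma,\psi)\to(N_c,1,0)$ uniformly on $[r_c+\delta,\infty)$.
\end{theorem}

\begin{theorem}\label{th:frozen}
Fix $n\ge0$. In each of the following cases, $\psi_0$ is bounded on $\mathcal C_n$ and $\omega$ takes every value in $(0,\Omega_n)$.

(a) $\gH<\gamma\le\gamma_1$ and $\mu\ell\ge\mu_1$. Here $\gamma_1<\gF$ is arbitrary, and $\mu_1$ depends only on $n$ and $\gamma_1$.

(b) $\gH<\gamma\le\gamma_2$ and $\mu>0$ is arbitrary. Here $\gamma_2>\gH$ depends only on $n$.
\end{theorem}

Theorems \ref{th:limit}(i) and \ref{th:frozen}(a) show that $\gF$ is sharp: it is the supremum of the values of $\sqrt\beta/Q$ for which some scalar mass allows a frozen limit. Table \ref{tab:regimes} summarizes the regimes.

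\begin{table}[ht]
\caption{Stars with $n$ nodes according to the value of $\gamma=\sqrt\beta/Q$.}
\label{tab:regimes}
\centering
\begin{tabular}{lll}
\hline\hline
Range of $\gamma$ & Scalar mass & Behavior\\
\hline
$\gamma\le\gH\simeq1.49662$ & any & no stars\\
$\gH<\gamma\le\gamma_2(n)$ & any & the branch reaches $\omega\to0$\\
$\gH<\gamma<\gF$ & $\mu\ell$ large & the branch reaches $\omega\to0$\\
$\gamma>\gF\simeq2.37573$\qquad\ & any\qquad\qquad\qquad\ & no frozen limit; every $\psi_0$ occurs\\
\hline\hline
\end{tabular}
\end{table}

In the proofs we use units with $\ell=1$. Integrating Eq.~\eqref{eq:N} gives
\begin{equation}
N=f-\frac{2m_\Psi}{r},\qquad 2m_\Psi(r)=\int_0^r\varrho^2(E+\mu^2\phi^2)\,d\varrho,\qquad M=m_0+m_\Psi(\infty).\label{eq:mass}
\end{equation}
Hence a star has $0<N<f$ for $r>0$, which is impossible if $\gamma\le\gH$. From now on $\gamma>\gH$, so $m_0<1$. By Eq.~\eqref{eq:sigma}, $\sigma$ increases to one. Therefore $\omega<\Omega_n$ on $\mathcal S_n$.

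To construct the branch, let $X$ be the Banach space of pairs $(u,v)$ of continuous functions on $[0,\infty)$ that vanish at infinity, with the supremum norm. Let $U\subset X$ be the open set where $u<f$ and $v<1$. For $(u,v)\in U$ put $N=f-u_+$ and $\sigma=1-v_+$, where the subscript denotes the positive part. By Eq.~\eqref{eq:upper} there is an $n$th eigenpair $(\omega,\phi)$, which we normalize by $\phi(0)=a\ge0$. Define
\begin{equation}
T(a,u,v)=\left(\frac{2m_\Psi(r)}{r},\ 1-\exp\left[-\int_r^\infty\frac{\varrho E}{N}\,d\varrho\right]\right).
\end{equation}
Both components are nonnegative. Hence, for $a>0$, the solutions of $(u,v)=T(a,u,v)$ are exactly the stars in $\mathcal S_n$. At $a=0$ we have $T=0$, and the only solution is the Hayward spacetime, with $\omega=\Omega_n$.

The map $T$ is continuous and locally compact. Indeed, on a small neighborhood of any point of $[0,\infty)\times U$, the functions $N$ and $\sigma$ have a common positive lower bound. By Eq.~\eqref{eq:upper}, we also have $W\le\mu^2-c$ outside a common radius. Equation \eqref{eq:volterra} bounds $\phi$ and $\phi'$ on bounded intervals, and Eq.~\eqref{eq:decay} controls the tails. The images under $T$ are therefore uniformly Lipschitz and decay uniformly, so they form a relatively compact set. Continuity follows from the same estimates, because $\omega$ depends continuously on $(N,\sigma)$ by the min--max principle.

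We now use the Leray--Schauder continuation theorem \cite{LS,Rabinowitz} in the following form. If $T:[0,\infty)\times U\to X$ is continuous and locally compact, and $T(0,\cdot)=0\in U$, then the connected component of the solution set that contains $(0,0)$ is not compact. (A compact component could be enclosed in an isolating neighborhood, on which the degree would be $1$ at $a=0$ and $0$ for large $a$.) This component is the branch $\mathcal C_n$. It remains to find out how compactness is lost.

\subsection{Bounds on the solutions}

Unless stated otherwise, $C$ and $c$ denote positive constants that may depend on $n$, $\mu$ and $\gamma$, but not on the star in $\mathcal S_n$. The first bound is in the spirit of Buchdahl's inequality \cite{Buchdahl}.

\begin{lemma}\label{lem:b}
There are absolute constants $C_0$ and $c_0>0$ such that every star satisfies $|b|\le C_0/r$ and $|p|\le C_0/r^2$ for all $r>0$, and $N\ge c_0$ for $r\le1/8$.
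\end{lemma}

\pf Since $0<y\le1$ and $\kappa$ is bounded, Eq.~\eqref{eq:P6} gives $\dot B\le-B^2/2+C_1/r^2$ with an absolute constant $C_1$. Fix a point $s_0$ of radius $\varrho$. On the interval $|s-s_0|\le\varrho/2$ we have $r\ge\varrho/2$. There $\dot B\le-B^2/4$ whenever $|B|\ge4\sqrt{C_1}/\varrho$. If $\varrho|B(s_0)|$ exceeded $\max(4\sqrt{C_1},9)$, then $B$ would blow up inside this interval, forward if $B(s_0)<0$ and backward if $B(s_0)>0$. This bounds $rb$, and Eq.~\eqref{eq:P3} bounds $r^2p$.

For $r\le1/4$ we have $\kappa\ge1/2$. Also $-b^2+by/r\le1/(4r^2)$, so $\dot B\le-1/(4r^2)$ there. Let $\varrho\le1/8$. While $\varrho\le r\le2\varrho$, we have $\dot B\le-1/(16\varrho^2)$ and $|B|\le(C_0+1)/\varrho$. The radius must therefore double within a proper distance $L\varrho$, where $L=32(C_0+1)$. Over this distance $\dot y\le C_0y/\varrho$ by Eq.~\eqref{eq:P2}. Hence $\varrho\le L\varrho\,e^{C_0L}y(s_0)$, which bounds $y(s_0)$ from below. \qed

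\begin{lemma}\label{lem:W}
Consider a star in $\mathcal S_n$, a point $s$ of radius $r$, and $0<\delta\le r/2$. Let $\bar A$ be the maximum of $A$ on $[s-\delta,s]$, and let $C_n=1+(n+1)^2\pi^2$. Then, at this point,
\begin{equation}
W\le\frac{\bar A^2}{A^2}\left(\mu^2+\frac{C_n}{\delta^2}\right)\le e^{4C_0\delta/r}\left(\mu^2+\frac{C_n}{\delta^2}\right).\label{eq:sturm}
\end{equation}
\end{lemma}

\pf In the tortoise coordinate $dx=ds/A$, Eqs.~\eqref{eq:kg} and \eqref{eq:G} give
\begin{equation}
(r\phi)_{xx}+(\omega^2-V)\,r\phi=0,\qquad V=A^2\left(\mu^2+\frac{G-N}{r^2}\right).
\end{equation}
On the interval, $V\le\bar A^2(\mu^2+\delta^{-2})$, and the length of the interval in $x$ is at least $\delta/\bar A$. If the first inequality in \eqref{eq:sturm} failed, Sturm comparison would give $n+1$ zeros of $\phi$. The second inequality follows from Lemma \ref{lem:b}. \qed

\begin{lemma}\label{lem:tail}
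On $\mathcal S_n$ we have $M\le C$, and $W$ is strictly decreasing for $r>r_m$, where $b>0$. There is a radius $R$, independent of the star, such that for $r\ge R$
\begin{equation}
N,\ A,\ \sigma\ \ge1-C/r\ge1/2,\qquad W\le\mu^2-c .
\end{equation}
\end{lemma}

\pf Equation \eqref{eq:P3} and $N<f$ give $2ryb>rf'+r^2p$. Since $rf'\sim2m_0/r$ and $p$ decays exponentially, $b>0$ for large $r$. On any half line where $b>0$, Eq.~\eqref{eq:P4} gives $p\ge0$. Thus $b$ cannot reach zero while $f'>0$. For $r>r_m$ we conclude that
\begin{equation}
b>0,\qquad p\ge0,\qquad rA'/A\ge rf'/2 .
\end{equation}
For $r\ge2r_m$ we may now take $\delta=r/2$ and $\bar A=A$ in Lemma \ref{lem:W}. This gives $W\le\mu^2+4C_n/r^2$. By Eq.~\eqref{eq:P4}, there is then a uniform radius $R_0$ beyond which
\begin{equation}
(r^4A^2p)'=r^3A^2\phi^2\left[4(W-\mu^2)-2\mu^2\frac{rA'}{A}\right]\le-c\,r^2A^2\phi^2 .
\end{equation}
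Integrate this inequality, using $p\geq0$, $A\ge A(R_0)$ and $p(R_0)\le C_0/R_0^2$. The result is $\int_{R_0}^\infty r^2\phi^2dr\le C$, and $p\le C/r^4$ for $r\geq R_0$. Since $E+\mu^2\phi^2=p+2\mu^2\phi^2$ and $2m_\Psi(R_0)<R_0$, we obtain $M\le C$.

It follows that $N\ge1-C/r$. For large $r$, Eq.~\eqref{eq:P3} then gives $A'/A\le C/r^2$, so $\sigma\ge A\ge1-C/r$. Finally, $W\le\Omega_n^2/A^2$ and $\Omega_n<\mu$. \qed

\begin{lemma}\label{lem:phi}
On $\mathcal S_n$ we have $\phi^2+E+W\le C(1+r^{-2})$.
\end{lemma}

\pf Lemma \ref{lem:W} bounds $W$. Since $E=p+\mu^2\phi^2$ and $|\phi|$ decreases beyond $R$, it suffices to bound $r|\phi|$ for $r\le R$. Fix a point $s_0$ of radius $\varrho\le R$. On $[s_0,s_0+\varrho]$, Lemma \ref{lem:b} gives $|\dot\phi|\le\mu|\phi|+\sqrt{C_0}/\varrho$. Hence, on this interval,
\begin{equation}
r|\phi|\ge e^{-\mu R}\varrho|\phi(s_0)|-R\sqrt{C_0}.\label{eq:persist}
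\end{equation}
On the other hand, Eqs.~\eqref{eq:P2} and \eqref{eq:P3} give
\begin{equation}
2\frac{d(ry)}{ds}=1-h+y^2-r^2(E+\mu^2\phi^2)\le2-\mu^2r^2\phi^2 .
\end{equation}
If the right side of \eqref{eq:persist} were at least $2/\mu$, then $ry$ would decrease by at least $\varrho$. Its initial value is at most $\varrho$, so this contradicts $y>0$. \qed

The next lemma locates the only place where a horizon can be approached. The limiting geometry is an infinite throat, like the one known for gravitating monopoles \cite{BFM}.

\begin{lemma}\label{lem:throat}
If $N_k(r_k)\to0$ along a sequence in $\mathcal S_n$, then $\gamma\le\gF$ and $r_k\to r_c$.
\end{lemma}

\pf By Lemmas \ref{lem:b} and \ref{lem:tail}, $1/8\le r_k\le R$ for large $k$. Pass to a subsequence with $r_k\to r_\infty$, and measure $s$ from $r_k$. The functions $y$, $b$, $\phi$, $\dot\phi$ and $W$ are uniformly bounded for $s\ge0$. A further subsequence therefore converges, locally uniformly in $s\ge0$, to a solution of Eqs.~\eqref{eq:P1}--\eqref{eq:P3} and \eqref{eq:P5}.

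The limit has $y\ge0$, $y(0)=0$ and $\dot y\le by$. Hence $y\equiv0$ and $r\equiv r_\infty$. Equation \eqref{eq:P2} gives $\dot\phi=0$ and $W\phi=0$, and then Eq.~\eqref{eq:P1} gives $\phi=0$. The remaining equations read
\begin{equation}
h(r_\infty)=1,\qquad \dot b=-b^2-\frac{h'(r_\infty)}{2r_\infty}.
\end{equation}
Since $b$ is bounded on $[0,\infty)$, we must have $h'(r_\infty)\le0$. Thus $\gamma\le\gF$ and $r_\infty=r_c$. \qed

We must also exclude a large redshift produced by concentration of the field at the center. Lemmas \ref{lem:b} and \ref{lem:phi} give $|\phi'|\le C/r$, and so $|\phi|\le C|\ln r|$, for $r\le1/8$. We can therefore fix $r_0\le1/8$ such that every star in $\mathcal S_n$ satisfies
\begin{equation}
\frac12\le G\le1\quad\text{on }[0,r_0],\qquad \mu^4\int_0^{r_0}r^3\phi^2dr\le c_0^2.\label{eq:r0}
\end{equation}

\begin{lemma}\label{lem:center}
On $\mathcal S_n$ we have (i) $r^2W(r)\le CW(r_0)$ for $r\le r_0$, and (ii) $W(0)\le Ce^{Ca^2}$.
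\end{lemma}

\pf Let $\Phi^2=E/W=\phi^2+N\phi'^2/W$. By Eq.~\eqref{eq:P1},
\begin{equation}
(\Phi^2)'=\frac{2\mu^2\phi\phi'}{W}-\frac{4N\phi'^2}{rW}\le\frac{\mu^4r\phi^2}{2NW}-\frac{2N\phi'^2}{rW}.\label{eq:Phi}
\end{equation}

(i) Put $Z=\omega r/\sigma$. Then
\begin{equation}
Z^2=Nr^2W,\qquad \frac{rZ'}{Z}=1-\frac{r^2E}{N},\qquad\Phi^2=\frac{Nr^2E}{Z^2}.
\end{equation}
Given $0<r_1<r_0$, let $r_2$ minimize $Z$ on $[r_1,r_0]$. If $r_2>r_1$, then $Z'(r_2)\le0$, so $r^2E\ge N$ at $r_2$. Integrating \eqref{eq:Phi} from $r_1$ to $r_2$, and using Lemma \ref{lem:phi} and \eqref{eq:r0}, we find
\begin{equation}
\frac{c_0^2}{Z(r_2)^2}\le\Phi^2(r_2)\le\frac{C}{Z(r_1)^2}+\frac{c_0^2}{2Z(r_2)^2}.
\end{equation}
Thus $Z(r_1)\le CZ(r_2)\le CZ(r_0)$. This also holds if $r_2=r_1$. Since $c_0\le N\le1$, (i) follows.

(ii) We may assume $W(0)>1$. Let $r_1\le r_0$ be the largest radius such that $W\ge1$ on $[0,r_1]$. Then $W(r_1)\le C$. Since $\Phi(0)=a$, Gronwall's inequality applied to \eqref{eq:Phi} gives
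\begin{equation}
\Phi^2\le Ca^2\quad\text{on }[0,r_1],\qquad\int_0^{r_1}\frac{\phi'^2}{rW}\,dr\le Ca^2 .
\end{equation}
Because $r^2W\le C$, both $\int_0^{r_1}r\phi'^2dr$ and $r|\phi\phi'|$ are at most $Ca^2$. Equations \eqref{eq:kg} and \eqref{eq:G} give
\begin{equation}
\frac{rW\phi^2}{N}=-(r\phi\phi')'+r\phi'^2+\frac{\mu^2r\phi^2}{N}-\frac{G}{N}\phi\phi' .
\end{equation}
Bound the last term using $2|\phi\phi'|\le rW\phi^2+\phi'^2/(rW)$, and integrate. This gives
\begin{equation}
\ln\frac{\sigma(r_1)}{\sigma(0)}=\int_0^{r_1}\frac{rE}{N}\,dr\le Ca^2 .
\end{equation}
Finally, $W(0)=W(r_1)N(r_1)\sigma(r_1)^2/\sigma(0)^2$. \qed

\begin{lemma}\label{lem:lower}
On $\mathcal S_n$ we have $W(r_0)\ge c$.
\end{lemma}

\pf Suppose that $W(r_0)\to0$ along a sequence. By Lemma \ref{lem:center}, $\epsilon_k=\sup_{r\le r_0}r^2W\to0$. The function $\xi=r\phi'/\phi$ vanishes at the origin and satisfies
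\begin{equation}
Nr\xi'=-N\xi^2-G\xi+r^2(\mu^2-W).
\end{equation}
For small $\epsilon_k$, the right side is positive at $\xi=-5\epsilon_k$, by \eqref{eq:r0}. It is negative for large $\xi$. Hence $\phi>0$ and $-5\epsilon_k\le\xi\le C$ on $[0,r_0]$. It follows that $\phi(r)\le\phi(r_0)(r_0/r)^{5\epsilon_k}$ and $E+\mu^2\phi^2\le C\phi^2/r^2$ there. Therefore
\begin{equation}
m_\Psi(r_0)\le C\phi(r_0)^2.\label{eq:core}
\end{equation}

Now measure $s$ from $r_0$, and let $[0,s_k)$ be the maximal interval on which $W<\mu^2/2$. Since $b$ is bounded, $s_k\to\infty$. On this interval $\eta=\dot\phi/\phi$ satisfies
\begin{equation}
\mu^2/2-\eta^2-C|\eta|\le\dot\eta\le\mu^2-\eta^2+C|\eta|,\qquad -o(1)\le\eta(0)\le C .
\end{equation}
Thus $\eta$ stays bounded, and $\eta\ge c_1>0$ after a bounded distance. Since $\phi\le C$, the endpoint $s_k$ is finite and $\phi(s)\le Ce^{-c_1(s_k-s)}$.

At $s_k$ we have $\dot W\ge0$, so $r(s_k)\le r_m$ by Lemma \ref{lem:tail}. Together with \eqref{eq:core}, these bounds give $m_\Psi\le Ce^{-2c_1(s_k-s)}$ on $[0,s_k]$. For a fixed large $L$, Eq.~\eqref{eq:mass} then gives $N\ge f(r_m)/2$ on $[0,s_k-L]$. Hence $r_m\ge c\,(s_k-L)\to\infty$, a contradiction. \qed

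\subsection{The frozen limit}

The bounds above show that, along any sequence in $\mathcal S_n$,
\begin{equation}
\omega\to0\quad\Longleftrightarrow\quad\inf_rN\to0.\label{eq:equiv}
\end{equation}
Indeed, $\omega^2=WN\sigma^2\le CN$ for $r\ge r_0$, while $N\ge c_0$ for $r\le r_0$. Conversely, suppose that $N$ has a positive lower bound along a subsequence. Then $A'/A=b/y$ is bounded on $[r_0,R]$, so $A(r_0)$ has a positive lower bound. By Lemma \ref{lem:lower}, so does $\omega^2=W(r_0)A(r_0)^2$.

\medskip
\noindent\textit{Proof of Theorem \ref{th:exist}.}
Only the alternative remains to be proved. Suppose that $a\le a_1$ and $\omega\ge\omega_1>0$ on $\mathcal C_n$. Then $N\ge c$ by \eqref{eq:equiv}, and $\sigma\ge\omega/\sqrt{W(0)}\ge c$ by Lemma \ref{lem:center}. By Eq.~\eqref{eq:volterra}, the functions $u=f-N$ and $v=1-\sigma$ are uniformly Lipschitz on bounded intervals. They decay uniformly by Lemma \ref{lem:tail}. Thus $\mathcal C_n$ lies in a compact subset of $[0,\infty)\times U$. Being closed, it is compact, a contradiction.

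Hence $\sup a=\infty$ or $\inf\omega=0$. The branch is connected and starts at $a=0$, $\omega=\Omega_n$, so all intermediate values occur. \qed

\noindent\textit{Proof of Theorem \ref{th:limit}.}
Part (i) follows from Lemma \ref{lem:throat}, \eqref{eq:equiv} and Theorem \ref{th:exist}.

For (ii), the same results show that $\gamma\le\gF$ and that $N(r_k)\to0$ at points $r_k\to r_c$. They also show that, for each $\delta>0$, $N\ge c_\delta>0$ wherever $|r-r_c|\ge\delta$. On $[r_c+\delta,\infty)$, Lemmas \ref{lem:b} and \ref{lem:tail} then give a positive lower bound for $A$ and $\sigma$. Hence $W\to0$ uniformly there, and $|\phi|$ is decreasing there for large $k$.

Integrating Eq.~\eqref{eq:N}, and using $N>0$ and $h(r_c)=1$, we find
\begin{equation}
\int_{r_k}^{r_c+2\delta}r^2(E+\mu^2\phi^2)\,dr\le r_kN(r_k)+\int_{r_k}^{r_c+2\delta}(1-h)\,dr\le C\delta^2+o(1).\label{eq:layer}
\end{equation}
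By monotonicity, $\phi^2\le C\delta+o(1)$ for $r\ge r_c+2\delta$. As $\delta$ is arbitrary, $\phi\to0$ uniformly beyond any fixed $r>r_c$. At such a radius $J$ is bounded by Lemma \ref{lem:phi}, so $I=-J\phi\to0$. The scalar mass outside this radius therefore tends to zero, and $\sigma\to1$ there by Eq.~\eqref{eq:sigma}.

Combining this with \eqref{eq:layer} and letting $\delta\to0$, the scalar mass outside $r_k$ tends to zero. The scalar mass inside is given by
\begin{equation}
2m_\Psi(r_k)=r_k[f(r_k)-N(r_k)]\to r_cf(r_c).
\end{equation}
Equations \eqref{eq:Nc}, \eqref{eq:Mc} and \eqref{eq:mass} now give $M\to M_c$, and $N\to N_c$ uniformly on $[r_c+\delta,\infty)$.

It remains to consider $-g_{tt}=A^2$ for $r\le r_c+\delta$. Lemma \ref{lem:lower} gives $A(r_0)\le C\omega$. On $[0,r_0]$ we have $A\le\sigma(r_0)\le C\omega$. On $[r_0,r_c-\delta]$ the ratio $A'/A$ is bounded, so $A\le C_\delta\,\omega$. Near $r_c$, the derivative $N'$ is uniformly bounded by Lemma \ref{lem:phi}. Hence $A^2\le N\le C\delta+o(1)$ for $|r-r_c|\le\delta$, and uniform convergence follows. \qed

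\subsection{Existence of frozen stars}

By Theorem \ref{th:exist}, it suffices to show that $a$ is bounded on $\mathcal C_n$. In each case we find a barrier that the connected branch cannot cross.

\medskip
\noindent\textit{Proof of Theorem \ref{th:frozen}(a).}
Here constants depend only on $n$ and $\gamma_1$. The symbol $o(1)$ refers to $\mu\to\infty$, uniformly in $\gamma\in(\gH,\gamma_1]$ and in the star. Choose $0<d<1/20$ such that $h\ge1+d$ on $[r_*-4d,r_*+4d]$ for all these $\gamma$. Let $K=[r_*-3d,r_*+3d]$.

On the larger interval $(rN)'\le-d$ and $N>0$, so $rN\ge d^2$ on $K$. By Lemma \ref{lem:b}, $\sigma/\sigma(r_*)$ is bounded above and below on $K$. Equation \eqref{eq:mass} gives $\int_K\mu^2\phi^2dr\le C$. Lemma \ref{lem:W} with $\delta=\mu^{-1/2}$ gives $W\le\mu^2(1+o(1))$ on $K$.

\emph{Step 1.} We claim that, for large $\mu$, every star in $\mathcal S_n$ satisfies
\begin{equation}
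W\le(1-d)\mu^2\quad\text{on }[r_*-d,r_*].\label{eq:gap}
\end{equation}
Let $\vartheta$ be a cutoff function supported in $K$ and equal to one on $K'=[r_*-d,r_*+2d]$. Multiplying Eq.~\eqref{eq:kg} by $\vartheta^2\phi$ and integrating by parts gives
\begin{equation}
\int_{K'}N\phi'^2dr\le C\int_K\left[(W-\mu^2)_++1\right]\phi^2dr=o(1).
\end{equation}
Since $p=N\phi'^2+(W-\mu^2)\phi^2$, it follows that $\int_{K'}p_+\,dr=o(1)$. On $K'$, Eq.~\eqref{eq:P3} and $h>1$ give
\begin{equation}
\frac{W'}{W}=\frac{N+h-1-r^2p}{rN}\ge\frac1r-Cp_+ .
\end{equation}
Integrating up to $r_*+2d$, we get $W\le(1+o(1))\mu^2r_*/(r_*+2d)$ on $[r_*-d,r_*]$. As $r_*+2d<1$, this proves \eqref{eq:gap}.

\emph{Step 2.} Let $\Lambda=\mu^{-2}\max_{[0,r_*]}W$. We claim that, for large $\mu$, no star in $\mathcal S_n$ has $\Lambda=1-d/2$. Suppose that one does. By Eq.~\eqref{eq:volterra}, $J$ and $\phi$ are increasing on $[0,r_*]$. The bound on $\int_K\mu^2\phi^2dr$ gives $\phi(r_*-d/2)\le C/\mu$. Equation \eqref{eq:volterra} also gives
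\begin{equation}
\phi'(r)\ge c\mu^2\phi(r_*-d)\,(r-r_*+d)\quad\text{on }[r_*-d,r_*],
\end{equation}
so $\phi(r_*-d/2)\ge c\mu^2\phi(r_*-d)$. Hence $\phi\le C\mu^{-3}$ on $[0,r_*-d]$.

Since $\sigma$ and $\phi$ increase, Eq.~\eqref{eq:volterra} further gives $0\le\phi'\le\mu^2r\phi/(3N)$. Thus $E+\mu^2\phi^2\le C\mu^{-2}/N$ on $[0,r_*-d]$. On this interval $f\ge1-2^{-1/3}$. As long as $N\ge f/2$, Eq.~\eqref{eq:mass} therefore gives $N=f+O(\mu^{-2})$, and by continuity this holds on the whole interval. Equation \eqref{eq:sigma} gives $\sigma/\sigma(0)=1+O(\mu^{-2})$. Consequently
\begin{equation}
W=(1+o(1))\,W(0)/f\quad\text{on }[0,r_*-d].
\end{equation}
Because $f$ decreases there, \eqref{eq:gap} implies $\Lambda\le1-d+o(1)$. This is a contradiction for large $\mu$.

\emph{Step 3.} The Hayward endpoint is a limit of stars on $\mathcal C_n$, so it satisfies \eqref{eq:gap}. At this endpoint $W=\Omega_n^2/f$ increases on $[0,r_*]$, and hence $\Lambda\le1-d$. The function $\Lambda$ is continuous on $\mathcal C_n$, so Step 2 gives $\Lambda<1-d/2$ on the whole branch. Then $\phi\ge a$ on $[0,r_*]$, and $2m_\Psi(r_*)<r_*$ gives $a^2<3/(\mu r_*)^2$. \qed

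\noindent\textit{Proof of Theorem \ref{th:frozen}(b).}
Take $\mu_1$ from part (a) with $\gamma_1=2$. It suffices to treat $\mu\le\mu_1$, and constants now depend only on $n$ and $\mu_1$. Put $e_0=(W(0)+\mu^2)a^2$. We claim that, for $\gamma$ close to $\gH$, no star in $\mathcal S_n$ satisfies
\begin{equation}
W(0)+e_0=\mu_1^2.\label{eq:barrier}
\end{equation}
Suppose that there is a sequence of such stars with $\gamma\to\gH$ and $\mu\le\mu_1$. By Eq.~\eqref{eq:mass}, $2m_\Psi(r_m)<r_mf(r_m)\to0$.

On $[0,1/8]$ we have $N\ge c_0$ and $W\le W(0)/c_0$. Equation \eqref{eq:volterra} gives
\begin{equation}
|\phi'(r)|\le C\,(W(0)+\mu^2)\,r\max_{[0,r]}|\phi| .
\end{equation}
Hence, on a fixed interval $[0,r_2]$, we have $a/2\le\phi\le2a$ and $E\le Ce_0$. It follows that $\ln[\sigma/\sigma(0)]\le Ce_0$ and $W\ge cW(0)$ there. Thus $m_\Psi(r_2)\ge ce_0$, which forces
\begin{equation}
e_0\to0,\qquad W(0)\to\mu_1^2,\qquad\sigma(r_2)/\sigma(0)\to1 .
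\end{equation}

Let $f_{\rm ext}$ denote $f$ at $\gamma=\gH$, and fix $r\in(r_2,r_m)$. Then $N\to f_{\rm ext}>0$ uniformly on $[r_2,r]$. By Eq.~\eqref{eq:sigma}, $\ln[\sigma(r)/\sigma(r_2)]\le C_r\,m_\Psi(r_m)\to0$. Therefore $W(r)\to\mu_1^2/f_{\rm ext}(r)$. This limit is unbounded as $r\to r_m$, whereas Lemma \ref{lem:W} gives $W\le C(\mu_1^2+r^{-2})$. The claim follows.

At the Hayward endpoint, the left side of \eqref{eq:barrier} equals $\Omega_n^2<\mu_1^2$. By connectedness it stays below $\mu_1^2$ on $\mathcal C_n$. Hence $a<\mu_1/\mu$. \qed

\section{Discussion and final remarks}
\label{sec:conclusions}

Two thresholds organize the solutions. Stars exist when $\min f>0$, and a frozen limit requires in addition $\max h\ge1$. In terms of the charge, stars exist for $Q<\sqrt\beta/\gH$, and freezing requires $Q\ge2^{-2/3}\sqrt\beta/\gH$. In every frozen limit the scalar field supplies exactly the mass needed to make the exterior extremal. This is why ground and excited states share the same radius and mass. The limit is of the type called a quasi-black hole \cite{Lemos}.

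The closed formulas can be compared with published numerical values, in units with $\mu=1$.
\begin{itemize}
\item The parameters $q$ and $s$ of Refs.~\cite{YueWang,Zhao} correspond to $\ell=q$ and $\beta=2s$. For $q=0.56$ and $s=0.2$, Eqs.~\eqref{eq:rc} and \eqref{eq:Mc} give $r_c\simeq0.6354$ and $M_c\simeq0.49612$. The mass reported in Ref.~\cite{YueWang} at $\omega=10^{-4}$ is $0.49612$.
\item For $s=0.2$, the condition $\gamma\le\gF$ reads $q\ge0.48796\ldots$ The critical charges reported for $n=0,1,2$ are $0.494$, $0.514$ and $0.525$ \cite{YueWang}.
\item For $\beta=0.1$, the value used in Ref.~\cite{CMD}, freezing requires $Q\ge0.1331\ldots$ The families with $Q=0.10$ and $Q=0.12$ therefore cannot freeze. For $Q=0.17$ we obtain $M_c\simeq0.2416$, and the largest mass listed there is $0.241$.
\end{itemize}

The conclusions are not tied to the Hayward profile. Apart from numerical constants, the proofs use only that $h$ is a multiple of a fixed smooth, positive, integrable function with the following properties. It is $O(r^2)$ at the origin, its derivative vanishes for $r>0$ only at its maximum, $rh'$ is bounded, and $rh\to0$ at infinity. The Bardeen profile $h=6m_0\ell^2r^2/(r^2+\ell^2)^{5/2}$ has these properties. Its two thresholds are $m_0/\ell=3\sqrt3/4$ for existence and $m_0/\ell=(5/3)^{5/2}/4$ for freezing, and the frozen mass is again $m_0+r_cf(r_c)/2$.

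One may also ask whether the field can survive outside a true horizon. Reference \cite{CMD} argues that it cannot, for nonextremal holes, by assigning a positive sign to the coefficient $\mu^2-W$. For $\omega\neq0$ that coefficient is negative near the horizon, so a different argument is needed (see Ref.~\cite{Pena} for the problem without NLED). The conclusion is correct, and it extends to degenerate horizons.

Consider a solution on $r>r_h>0$, for any $\gamma$, with $N,\sigma>0$, finite mass and $\sigma(\infty)=1$. Suppose that $N\to0$ as $r\to r_h$ and that the scalar energy density stays bounded there. Since $\sigma\le1$, we have $A\to0$ at the horizon. If $\omega\ne0$, then $\Phi^2=A^2E/\omega^2\to0$ at $r_h$. The identity in \eqref{eq:Phi} gives
\begin{equation}
(\Phi^2)'\le\frac{\mu^2\sigma}{|\omega|}\,\Phi^2 ,
\end{equation}
so $\Phi\equiv0$ by Gronwall's inequality. If $\omega=0$, then $J\phi=r^2A\phi\dot\phi$ vanishes at both ends, and its derivative is $r^2\sigma(N\phi'^2+\mu^2\phi^2)\ge0$. In both cases $\phi\equiv0$. Thus \textit{no static spherical black hole of this theory, extremal or not, carries a harmonic scalar field whose energy density is bounded at the horizon.}

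Several questions remain open. The constants $\mu_1$ and $\gamma_2$ are not explicit, and we have not decided whether freezing can occur at exactly $\gamma=\gF$. For a fixed finite $\mu\ell$, the numerical results indicate a critical charge that depends on $n$, and our theorems only bound it. We have also not addressed uniqueness along the branch or the dynamical stability of the stars.

\end{document}
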